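\documentclass[letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\sech}{sech}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}{Remark}

\begin{document}
\title[Rigidity for nonnegative gKdV coherent states]{On rigidity for nonnegative coherent states of the generalized Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions of
$$\partial_t u+\partial_x(\partial_x^2u+f(u))=0$$
which do not disperse, without assuming that they are close to a soliton. For the mass-critical nonlinearity $f(u)=u^5$, we prove that a nonzero, nonnegative, almost periodic solution on $[0,\infty)$ has at least the mass of the ground state. This threshold is sharp, and it settles the one-signed case of the rigidity problem to which Killip, Kwon, Shao and Visan reduced the scattering conjecture. For an arbitrary analytic nonlinearity, we prove that an $H^1$-bounded solution which is log-concave in $x$ for all $t\in\bbR$ is zero or a solitary wave, whatever its size. Each result comes from an exact monotonicity formula whose weight is built from the solution itself. The corresponding questions for solutions that change sign are not resolved here.
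\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
This paper concerns the generalized Korteweg--de Vries equation
\begin{equation}\label{eqn:gKdV}
\partial_tu+\partial_x\bigl(\partial_x^2u+f(u)\bigr)=0,\qquad f(0)=f'(0)=0,
\end{equation}
and its mass-critical case
\begin{equation}\label{eqn:crit}
\partial_tu+\partial_x\bigl(\partial_x^2u+u^5\bigr)=0.
\end{equation}
We write $M(u)=\int u^2\,dx$ for the conserved mass. A \emph{solitary wave} is a solution $\phi(x-ct)$ with $\phi\in H^1\setminus\{0\}$ and $\phi''+f(\phi)=c\phi$. Up to sign and translation, those of \eqref{eqn:crit} are the solitons $Q_c(x-ct)$, where
$$Q_c(x)=c^{1/4}Q(\sqrt c\,x),\qquad Q(x)=3^{1/4}\sech^{1/2}(2x),\qquad M(Q_c)=\frac{\sqrt3\,\pi}{2}.$$

A basic step toward understanding the long-time dynamics is to classify the coherent states, that is, the solutions which stay localized around some path. Since linear waves travel only to the left, coherent states moving to the right are smooth and decay exponentially; see Laurent and Martel \cite{LM}, and Kato \cite{Kato} and Pego and Weinstein \cite{PW} for the underlying weighted estimates. Martel and Merle \cite{MM00,MM01,MM08} proved that a coherent state which is \emph{close to a soliton} is a soliton. Classifications for solutions of arbitrary size are known for KdV and modified KdV, where they rest on complete integrability \cite{Fri}. For other nonlinearities, Mu\~noz and Ponce \cite{MP} excluded certain standing breathers, but the classification of large moving coherent states is open.

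For \eqref{eqn:crit}, this question is tied to the conjecture that every $L^2$ solution with $M(u)<M(Q)$ scatters. Killip, Kwon, Shao and Visan \cite{KKSV} showed that if the conjecture fails, then there is a nonzero solution with $M(u)<M(Q)$ which is almost periodic modulo symmetries and exists for all large positive times. (Their argument assumes the analogous statement for the Schr\"odinger equation, later proved by Dodson \cite{DodNLS}.) In the defocusing case, Dodson \cite{Dod} ruled out such solutions using a monotonicity formula of Tao \cite{Tao}. In the focusing case, Dodson and Gavrus \cite{DG} showed that solutions below the threshold cannot remain close to the soliton. The standard virial identity
$$\frac{d}{dt}\int xu^2\,dx=-3\int u_x^2\,dx+\frac53\int u^6\,dx$$
does not reach the threshold, since the sharp Gagliardo--Nirenberg inequality \cite{Wei} gives it a sign only for $M(u)<\sqrt{3/5}\,M(Q)$.

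We answer both questions under conditions on the shape of the solution, in place of conditions on its distance to a soliton (see Theorems \ref{thm:crit} and \ref{thm:logconcave} for the precise statements).

\begin{thm}[Main results, rough version]
A nonnegative coherent state of \eqref{eqn:crit} has at least the mass of $Q$, with equality only for solitons. A log-concave coherent state of \eqref{eqn:gKdV} is a solitary wave, for any analytic $f$.
\end{thm}

These results fall short of the two open problems above. Neither nonnegativity nor log-concavity is preserved by the flow, and we do not know that a general coherent state has either property. In particular, we do not prove the scattering conjecture.

\subsection{Main results}
A solution $u$ of \eqref{eqn:crit} on $[0,\infty)$ is \emph{almost periodic} if there are $\lambda(t)>0$ and $x(t)\in\bbR$ such that
\begin{equation}\label{eqn:orbit}
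\bigl\{\lambda(t)^{1/2}u\bigl(t,x(t)+\lambda(t)\,\cdot\,\bigr):t\ge0\bigr\}
\end{equation}
is precompact in $L^2$. Nothing is assumed about $\lambda(t)$ or $x(t)$. The class of $L^2$ solutions is recalled in Section \ref{sec:def}.

\begin{thm}\label{thm:crit}
Let $u\geq0$ be a nonzero $L^2$ solution of \eqref{eqn:crit} on $[0,\infty)$.
\begin{enumerate}
\item[(a)] If $u$ is almost periodic, or if $u(0)\in L^1$, then $M(u)\ge M(Q)$.
\item[(b)] If $M(u)=M(Q)$ and $\{u(t,x(t)+\cdot\,):t\ge0\}$ is precompact in $H^1$ for some $x(t)$, then $u=Q_c(x-ct-x_0)$ for some $c>0$ and $x_0\in\bbR$.
\end{enumerate}
\end{thm}

Equation \eqref{eqn:crit} is invariant under time translations and under $u\mapsto-u$. Part (a) therefore shows that none of the three minimal counterexamples of \cite{KKSV} (soliton-like, self-similar, or a double cascade) can keep one sign for all large times. It follows from a local space-time bound which does not require compactness.

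\begin{thm}\label{thm:local}
For every $0<M<M(Q)$ there is a constant $C_M$ with the following property. If $u\ge0$ is an $L^2$ solution of \eqref{eqn:crit} on $[0,T]$ with mass $M$, then for all $x_0\in\bbR$ and $R>0$,
\begin{equation}\label{eqn:local}
\int_0^T\!\!\int_{|x-x_0|\le R}u^7\,dx\,dt\le C_M\Bigl(\int_{|x-x_0|\le2R}u(0,x)\,dx+TR^{-5/2}\Bigr).
\end{equation}
\end{thm}

Taking $u=Q(x-t)$ and $R=2T\to\infty$ shows that \eqref{eqn:local} fails for $M=M(Q)$.

Our second classification places no restriction on the size of the solution or on the growth of $f$. A function $\phi\geq 0$ is \emph{log-concave} if $\phi(\theta x+(1-\theta)y)\ge\phi(x)^\theta\phi(y)^{1-\theta}$ for all $x,y\in\bbR$ and $0<\theta<1$.

\begin{thm}\label{thm:logconcave}
Let $f$ be real analytic on $\bbR$, and let $J=[0,\infty)$ or $J=\bbR$. Suppose $u\in C(J;H^1)$ is a nonzero distributional solution of \eqref{eqn:gKdV} which is bounded in $H^1$, and that $u(t,\cdot)$ is log-concave for every $t\in J$.
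\begin{enumerate}
\item[(a)] As $t\to\infty$, the $H^1$ distance from $u(t)$ to the set of profiles of solitary waves tends to zero.
\item[(b)] If $J=\bbR$, then $u$ is a solitary wave with speed $c>0$.
\end{enumerate}
\end{thm}

Let $F$ be the primitive of $f$ vanishing at $0$. A positive solitary wave satisfies $(\log\phi)''=2F(\phi)/\phi^2-f(\phi)/\phi$. It is therefore log-concave exactly when $uf(u)\ge2F(u)$ on its range, which is the case for all powers $f(u)=u^p$. Some hypothesis on the shape is needed in Theorem \ref{thm:logconcave}, since for $f(u)=u^3$ there are exponentially localized breathers.

\subsection{Sketch of the proof}
Equation \eqref{eqn:gKdV} has the local conservation laws $\partial_tu+\partial_xg=0$ and $\partial_t(u^2)+\partial_xj=0$, where
\begin{equation}\label{eqn:fluxes}
g=u_{xx}+f(u),\qquad j=2uu_{xx}-u_x^2+2uf(u)-2F(u).
\end{equation}
Dispersion carries the density $u^2$ to the left. At large scales it does not move the density $u$ at all. Thus $u$ should drift to the right when it is observed from a frame which follows the mass.

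To make this precise for \eqref{eqn:crit}, suppose for the moment that $u>0$. Use the cumulative mass $s=\int_{-\infty}^xu^2\in(0,M)$ as the space variable, and put $\rho=u^2$. The flux of $u$ through a level curve of $s$ is then
$$g-\frac ju=-\frac12\rho^{3/2}\Bigl(\rho_{ss}+\frac43\rho\Bigr).$$
The operator in parentheses is linear. With Dirichlet conditions on $(0,M)$, it is negative definite precisely when $M<\sqrt3\pi/2=M(Q)$. If $\sigma$ is a positive solution of $\sigma''+\omega^2\sigma=0$ with $\omega^2>4/3$, then the integral of the flux against $\sigma^{-1/2}$ turns out to be a sum of nonnegative terms. Hence $\int\psi(s)u\,dx$ is increasing when $\psi'=\sigma^{-1/2}$. This functional is controlled by $\int u$, which leads to \eqref{eqn:local}.

For linear $\psi$, this is an interaction functional of the type introduced by Bony \cite{Bony}. Functionals $\int u\varphi\,dx$ with a prescribed weight $\varphi$ appear in \cite{BSS,MM00,MP}. It is the nonlinear dependence of the weight on the cumulative mass that produces the sharp threshold.

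For Theorem \ref{thm:logconcave}, we use the fact that $1$, $u$ and $g$ all solve the same linear equation $v_t+v_{xxx}+f'(u)v_x=0$, while $u_x$ solves the adjoint equation. Formally, this gives
\begin{equation}\label{eqn:formal}
\frac{d}{dt}\int\frac{u_x}{u}\,g^2\,dx=-3\int u^2\,(\log u)_{xx}\,\Bigl[\partial_x\Bigl(\frac gu\Bigr)\Bigr]^2dx.
\end{equation}
The right side is nonnegative for log-concave $u$, and $g/u$ is independent of $x$ only for solitary waves. Identity \eqref{eqn:formal} is a nonlinear form of Martel's virial identity with the weight $-Q'/Q$ for the dual linearized problem \cite{Mar}. That weight, and the dual variable $g-cu$, were used near a soliton by Martel and Merle \cite{MM08}. Replacing $Q'/Q$ by $u_x/u$ removes all the error terms, so no smallness is needed.

The remaining difficulty is the division by $u$ in the tails. To justify it, we use the one-way propagation of linear waves to convert spatial decay into smoothness, and then bound every derivative of $u$ pointwise by $u^{9/10}$.

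\subsection{Plan of the paper}
\begin{itemize}
\item Section \ref{sec:prelim} recalls the local theory and collects elementary facts about almost periodic solutions and log-concave functions.
\item Section \ref{sec:linear} uses weighted estimates for the Airy flow to bound the derivatives of log-concave solutions.
\item Section \ref{sec:mono} proves the two monotonicity formulas.
\item Section \ref{sec:proofs} contains the proofs of Theorems \ref{thm:crit}, \ref{thm:local} and \ref{thm:logconcave}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}\label{sec:def}
All functions are real valued. We write $A\lesssim B$ for $A\le CB$, and $B(x_0,R)=[x_0-R,x_0+R]$.

An \emph{$L^2$ solution} of \eqref{eqn:crit} is a solution in the class of Kenig, Ponce and Vega \cite{KPV}. This means that it satisfies Duhamel's formula and that, on each compact time interval,
\begin{equation}\label{eqn:class}
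u\in C_tL^2_x\cap L^5_xL^{10}_t,\qquad u_x\in L^\infty_xL^2_t.
\end{equation}
We use the following facts from \cite{KPV}. Such solutions are unique and conserve mass. Every $\phi\in L^2$ has a neighborhood on which the solution exists for a common time and depends continuously on the data in $C_tL^2_x$. Solutions with $H^1$ data stay in $H^1$ and conserve the energy
$$E(u)=\int\frac12u_x^2-\frac16u^6\,dx.$$
We also use Weinstein's characterization of the ground state \cite{Wei}: if $\phi\in H^1$, $M(\phi)=M(Q)$ and $E(\phi)=0$, then $\phi=\pm Q_c(\cdot-x_0)$. Conversely, $E(Q_c)=0$.

\subsection{Almost periodic solutions}
\begin{lemma}\label{lem:tight}
Let $u$ be an almost periodic solution of \eqref{eqn:crit} on $[0,\infty)$ with mass $M>0$. There are $\delta,A>0$ such that, whenever $0\le t_0\le t\le t_0+\delta\lambda(t_0)^3$,
\begin{equation}\label{eqn:tight}
\int_{B(x(t_0),A\lambda(t_0))}u(t,x)^2\,dx>\frac M2
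\end{equation}
and
\begin{equation}\label{eqn:step}
|x(t)-x(t_0)|\le A\bigl(\lambda(t_0)+\lambda(t)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Let $K$ be the closure of the set \eqref{eqn:orbit}. By compactness and the local theory, the solutions with data in $K$ exist on a common interval $[0,\delta]$, and their values on this interval form a compact subset of $L^2$. All these functions have mass $M$. Hence there is an $A$ such that each of them has more than half of its mass in $[-A,A]$. Rescaling and uniqueness give \eqref{eqn:tight}.

At time $t$, the intervals $B(x(t_0),A\lambda(t_0))$ and $B(x(t),A\lambda(t))$ each contain more than half of the mass. They must intersect, which gives \eqref{eqn:step}.
\end{proof}

\subsection{Log-concave functions}
\begin{lemma}\label{lem:logconcave}
Let $\phi\in H^1\setminus\{0\}$ be log-concave, with maximum $h=\phi(x_0)$. Then $I=\int\phi$ is finite, $h\ge M(\phi)/I$, and
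\begin{equation}\label{eqn:exp}
\phi(x)\le h\exp\bigl(1-h|x-x_0|/I\bigr).
\end{equation}
If $\phi$ is also smooth with bounded derivatives, then for every $k\ge1$,
\begin{equation}\label{eqn:LK}
|\phi^{(k)}(x)|\le C_k\,\|\phi^{(10k)}\|_{L^\infty}^{1/10}\,\phi(x)^{9/10}.
\end{equation}
\end{lemma}
\begin{proof}
A log-concave function which tends to zero at infinity decays exponentially, so $I<\infty$. Clearly $M(\phi)\le hI$.

Let $d=|x-x_0|>0$ and suppose that $\phi(x)=he^{-\mu}>0$. On the segment from $x_0$ to $x$, log-concavity gives $\phi(y)\ge he^{-\mu|y-x_0|/d}$. Therefore
$$I\ge hd\int_0^1e^{-\mu\tau}\,d\tau\ge\frac{hd}{1+\mu},$$
which is \eqref{eqn:exp}.

Finally, $\phi$ is monotone on each side of $x_0$. On the half-line $H$ which starts at $x$ and points away from $x_0$, we thus have $\|\phi\|_{L^\infty(H)}=\phi(x)$. The Landau--Kolmogorov inequality on a half-line,
$$\|\phi^{(k)}\|_{L^\infty(H)}\le C_k\|\phi\|_{L^\infty(H)}^{9/10}\|\phi^{(10k)}\|_{L^\infty(H)}^{1/10},$$
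now gives \eqref{eqn:LK}.
\end{proof}

\section{Linear estimates}\label{sec:linear}

For $b>0$, conjugating the Airy flow by $e^{bx}$ gives the Fourier multiplier $S_b(t)=\exp(-t(\partial_x-b)^3)$. Its symbol has modulus $\exp(-3bt\xi^2+b^3t)$, so
\begin{equation}\label{eqn:smoothing}
\|S_b(t)\|_{H^r\to H^{r+\theta}}\lesssim_{b,\theta}t^{-\theta/2},\qquad 0<t\le2,\quad\theta\ge0.
\end{equation}
This is Kato's smoothing effect \cite{Kato}. We apply it forward in time on the right and backward in time on the left, in the spirit of \cite{LM}.

\begin{prop}\label{prop:bounds}
Let $u$ be as in Theorem \ref{thm:logconcave}, and let $x(t)$ be a point where $u(t,\cdot)$ is maximal. Put $J'=[1,\infty)$ if $J=[0,\infty)$, and $J'=\bbR$ if $J=\bbR$. Then $M(u)$ is conserved, $u$ is smooth on $J'\times\bbR$, and there are constants $b,C,C_k>0$ such that for $t\in J'$,
\begin{align}
&u(t,x)\le Ce^{-2b|x-x(t)|},\qquad \sup_{|t'-t|\le1}|x(t')-x(t)|\le C,\label{eqn:decay}\\
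&|\partial_x^ku(t,x)|\le C_k\,u(t,x)^{9/10}\quad\text{for all }k\ge0.\label{eqn:pointwise}
\end{align}
\end{prop}
\begin{proof}
\emph{Decay.} Since $f(u)\in C_tH^1$, mollifying the equation shows that $M=M(u)$ is conserved. Let $\chi$ be a smooth cutoff equal to $1$ near the origin. Since $u$ is bounded, $|f(u)|\lesssim u^2$, and so
$$\Bigl|\frac d{dt}\int u\,\chi(x/R)\,dx\Bigr|\lesssim R^{-5/2}+R^{-1}.$$
Each $u(t)$ is integrable by Lemma \ref{lem:logconcave}. Letting $R\to\infty$ shows that $I=\int u\,dx$ is conserved. The same lemma gives $u(t,x(t))\ge M/I$, and gives the first bound in \eqref{eqn:decay} for all $t\in J$, with $2b=M/I^2$.

The functions $u(t)$ are uniformly H\"older continuous in $x$. Hence, for a fixed bump function $\varphi\geq0$, we have $\int u(t,x)\varphi(x-x(t))\,dx\ge c>0$. By the equation, $t'\mapsto\int u(t',x)\varphi(x-x(t))\,dx$ is Lipschitz, uniformly in $t$. It therefore stays above $c/2$ for $|t'-t|\le\tau$, where $\tau>0$ is independent of $t$. The decay of $u(t')$ then forces $|x(t')-x(t)|\lesssim1$. Iterating gives the second bound in \eqref{eqn:decay}.

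\emph{Smoothness.} Fix $t_0\in J'$ and translate so that $x(t_0)=0$. Let $r_m=\frac12+2^{-m-1}$. We claim that
\begin{equation}\label{eqn:induction}
\sup_{|t-t_0|\le r_m}\bigl(\|e^{bx}u(t)\|_{H^{m/2}}+\|e^{-bx}u(t)\|_{H^{m/2}}\bigr)\le C_m,
\end{equation}
with $C_m$ independent of $t_0$. The case $m=0$ follows from \eqref{eqn:decay}.

Assume \eqref{eqn:induction} for some $m$. Since $u=\frac12\sech(bx)(e^{bx}u+e^{-bx}u)$, and $u$ is bounded in $H^1$, it is bounded in $H^{\max(m/2,1)}$ on this time interval. So is $f(u)/u$, which is a smooth function of $u$ vanishing at $0$. Consequently $e^{bx}f(u)=(e^{bx}u)(f(u)/u)$ is bounded in $H^{m/2}$. With $t_1=t_0-r_m$, Duhamel's formula reads
$$e^{bx}u(t)=S_b(t-t_1)e^{bx}u(t_1)-\int_{t_1}^tS_b(t-t')(\partial_x-b)\bigl[e^{bx}f(u(t'))\bigr]dt'.$$
Apply \eqref{eqn:smoothing} with $\theta=1/2$ to the first term and with $\theta=3/2$ to the second. Since $(t-t')^{-3/4}$ is integrable, this bounds $e^{bx}u(t)$ in $H^{(m+1)/2}$ for $|t-t_0|\le r_{m+1}$. The bound for $e^{-bx}u$ follows from the symmetry $(t,x)\mapsto(-t,-x)$. This proves \eqref{eqn:induction}.

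All $x$-derivatives of $u$ are therefore bounded on $J'\times\bbR$, and the equation shows that $u$ is smooth. Now \eqref{eqn:pointwise} follows from \eqref{eqn:LK}.
\end{proof}

\section{The monotonicity formulas}\label{sec:mono}

\subsection{The cumulative mass functional}
In this subsection $f(u)=u^5$. Fix $M>0$ and $0<\omega<\pi/M$. For $s\in[0,M]$, define
\begin{equation}\label{eqn:weights}
\sigma(s)=\cos\bigl(\omega(s-\tfrac M2)\bigr),\quad a=\sigma^{-1/2},\quad\beta=\frac{\sigma'}{2\sigma},\quad\psi(s)=-\int_s^Ma,
\end{equation}
and put $\kappa=\frac{\omega^2}2-\frac23$. These functions are smooth on $[0,M]$. They satisfy $a\ge1$, $\psi\le0$, and
\begin{equation}\label{eqn:ode}
\psi'=a,\qquad a'=-a\beta,\qquad\beta'+2\beta^2=-\frac{\omega^2}{2}.
\end{equation}
When they multiply a function $v$ with $M(v)\le M$, they are always evaluated at $s(x)=\int_{-\infty}^xv^2$.

\begin{lemma}\label{lem:square}
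Let $v$ be smooth with $M(v)\le M$. Put $g=v_{xx}+v^5$ and $j=2vv_{xx}-v_x^2+\frac53v^6$. Then
\begin{equation}\label{eqn:square}
a(v^2g-vj)=3av(v_x-\beta v^3)^2+\kappa av^7+\partial_x\bigl(a\beta v^5-av^2v_x\bigr).
\end{equation}
\end{lemma}
\begin{proof}
The left side equals $a(-v^2v_{xx}+vv_x^2-\frac23v^7)$. Using $s_x=v^2$ and \eqref{eqn:ode}, we compute
\begin{align*}
3av(v_x-\beta v^3)^2&=3avv_x^2-6a\beta v^4v_x+3a\beta^2v^7,\\
\partial_x(a\beta v^5)&=5a\beta v^4v_x+a(\beta'-\beta^2)v^7,\\
\partial_x(-av^2v_x)&=a\beta v^4v_x-2avv_x^2-av^2v_{xx}.
\end{align*}
The sum of these three lines is $a(-v^2v_{xx}+vv_x^2-\frac{\omega^2}2v^7)$. Adding $\kappa av^7$ gives \eqref{eqn:square}.
\end{proof}

\begin{prop}\label{prop:mass}
Let $u\ge0$ be an $L^2$ solution of \eqref{eqn:crit} on $[0,T]$ with mass $M$, and let $0\le\chi\in C_c^\infty(\bbR)$. Then
\begin{multline}\label{eqn:mass-mono}
\int_0^T\!\!\int\chi a\bigl[3u(u_x-\beta u^3)^2+\kappa u^7\bigr]dx\,dt\\
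\le C\int\chi u(0)\,dx+C\int_0^T\!\!\int|\chi'|u^5+|\chi''|u^3+|\chi'''|u\;dx\,dt,
\end{multline}
where $C$ depends only on $M$ and $\omega$.
\end{prop}
\begin{proof}
Let $\eta_\epsilon\ge0$ be a standard mollifier in $x$ and put $v=\eta_\epsilon*u$. Then $v\ge0$, $M(v)\le M$, and
$$\partial_tv+\partial_x(g+e)=0,\qquad e=\eta_\epsilon*(u^5)-v^5,$$
with $g$ and $j$ as in Lemma \ref{lem:square}. By \eqref{eqn:class} and Minkowski's inequality, $u^5\in L^1_xL^2_t\subset L^2_tL^1_x$. Hence $v\in C_tH^m$ and $v_t\in L^2_tH^m$ for every $m$, which justifies the computations below.

The cumulative mass of $v$ satisfies
$$s_t=-j-2ve+2\int_{-\infty}^xv_xe.$$
Let $\Phi(t)=\int\psi(s)v\chi\,dx$. Since $\partial_x(\psi\chi)=av^2\chi+\psi\chi'$, we obtain
$$\Phi'=\int\chi a(v^2g-vj)\,dx+\int\psi\chi'g\,dx+\cE,$$
where
$$\cE=\int\chi a\Bigl(2v\int_{-\infty}^xv_xe-v^2e\Bigr)dx+\int\psi\chi'e\,dx.$$
We insert \eqref{eqn:square} and integrate by parts, using
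$$\int\psi\chi'v_{xx}\,dx=\int-a\chi'v^2v_x+a\chi''v^3+\psi\chi'''v\;dx.$$
The terms containing $\chi'v^2v_x$ cancel, and we are left with
\begin{multline}\label{eqn:Phi}
\Phi'=\int\chi a\bigl[3v(v_x-\beta v^3)^2+\kappa v^7\bigr]dx\\
+\int(\psi-a\beta)\chi'v^5+a\chi''v^3+\psi\chi'''v\;dx+\cE.
\end{multline}
Because $\psi\le0\le v$, we have $\Phi(T)-\Phi(0)\le|\psi(0)|\int\chi v(0)\,dx$. Integrating \eqref{eqn:Phi} in time thus gives \eqref{eqn:mass-mono} for $v$, with the additional term $\int_0^T|\cE|\,dt$ on the right.

It remains to let $\epsilon\to0$. Let $B$ be a bounded interval containing the support of $\chi$. By \eqref{eqn:class}, $e\to0$ in $L^1_xL^2_t$, and $v_x$ is bounded in $L^\infty_xL^2_t$. The inequality
$$\|v\|_{L^\infty(B)}^2\lesssim_B\|v\|_{L^2}^2+\|v\|_{L^2}\|v_x\|_{L^2(B)}$$
shows that $v^2$ is bounded in $L^2_tL^\infty(B)$. Therefore
$$\int_0^T|\cE|\,dt\lesssim\bigl(\|v_x\|_{L^\infty_xL^2_t}+\|v^2\|_{L^2_tL^\infty(B)}+1\bigr)\|e\|_{L^1_xL^2_t}\to0.$$

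The same inequality for $u$, together with $u^5\in L^2_tL^1_x$, shows that $u\in L^7_{\mathrm{loc}}$ in space-time. Thus $v\to u$ in $L^7_{\mathrm{loc}}$ and $v_x\to u_x$ in $L^2_{\mathrm{loc}}$, and the cumulative masses converge uniformly. All terms without derivatives of $v$ converge. The remaining term $3\chi av(v_x-\beta v^3)^2$ is nonnegative, so Fatou's lemma applies to it along a subsequence.
\end{proof}

\begin{rmk}
Identity \eqref{eqn:Phi} holds for solutions of either sign. The obstruction to treating general solutions is the factor $v$ in front of the square.
\end{rmk}

\subsection{The quotient functional}
We return to a general $f$. For a solution as in Theorem \ref{thm:logconcave}, let $g=u_{xx}+f(u)$, and put $z=g/u$ on $\{u>0\}$. For $t\in J'$, define
$$\cJ(t)=\int_{\{u>0\}}\frac{u_xg^2}{u}\,dx,\qquad\cD(t)=3\int_{\{u>0\}}(u_x^2-uu_{xx})\,z_x^2\,dx.$$
By log-concavity, the integrand of $\cD$ is nonnegative.

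\begin{prop}\label{prop:quotient}
The function $\cJ$ is bounded on $J'$, and for $t_1<t_2$ in $J'$,
\begin{equation}\label{eqn:quotient}
\cJ(t_2)-\cJ(t_1)=\int_{t_1}^{t_2}\cD(t)\,dt.
\end{equation}
\end{prop}
\begin{proof}
Let $\cL=\partial_t+\partial_x^3+f'(u)\partial_x$. For $0<\epsilon\le1$, put $U=u+\epsilon$ and $Z=g/U$. The equation says that $\cL U=0$. Since $u_t=-g_x$,
$$g_t=u_{txx}+f'(u)u_t=-g_{xxx}-f'(u)g_x,$$
so $\cL(UZ)=\cL g=0$ as well. By the Leibniz rule,
\begin{align*}
\cL(UZ^2)&=2Z\cL(UZ)-Z^2\cL U+6UZ_xZ_{xx}+6U_xZ_x^2\\
&=3\partial_x(UZ_x^2)+3U_xZ_x^2.
\end{align*}
On the other hand, $w=u_x$ solves the adjoint equation $w_t+w_{xxx}+(f'(u)w)_x=0$. By Proposition \ref{prop:bounds}, all derivatives of $u$ decay exponentially, locally uniformly in time. We may therefore integrate by parts to get
\begin{equation}\label{eqn:eps}
\begin{split}
\frac d{dt}\int\frac{u_xg^2}{U}\,dx&=\int u_x\,\cL(UZ^2)\,dx\\
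&=3\int(u_x^2-uu_{xx})Z_x^2\,dx-3\epsilon\int u_{xx}Z_x^2\,dx.
\end{split}
\end{equation}

By \eqref{eqn:pointwise}, $|g|+|g_x|\lesssim u^{9/10}$. Hence all the integrands in \eqref{eqn:eps} vanish where $u=0$. Where $u>0$,
$$|Z_x|\le\frac{|g_x|}{U}+\frac{|gu_x|}{U^2}\lesssim u^{-1/5}.$$
It follows that, uniformly in $\epsilon$,
\begin{equation}\label{eqn:dominate}
\frac{|u_x|g^2}{U}\lesssim u^{17/10},\qquad|u_x^2-uu_{xx}|Z_x^2\lesssim u^{7/5},\qquad|u_{xx}|Z_x^2\lesssim u^{1/2}.
\end{equation}
These majorants are integrable in $x$, uniformly in $t$, by \eqref{eqn:decay}. We integrate \eqref{eqn:eps} in time and let $\epsilon\to0$ to obtain \eqref{eqn:quotient}. The first bound in \eqref{eqn:dominate} also shows that $\cJ$ is bounded.
\end{proof}

\begin{lemma}\label{lem:equality}
Let $u$ be as in Theorem \ref{thm:logconcave} with $J=\bbR$. If $\cD(t)=0$ for almost every $t$, then $u$ is a solitary wave with speed $c>0$, and $\cJ\equiv0$.
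\end{lemma}
\begin{proof}
By continuity, $(\log u)_{xx}\,z_x^2=0$ on the open set $\{u>0\}$. We first show that $z_x=0$ there.

If not, then $(\log u)_{xx}=0$ on a small rectangle on which $z_x\ne0$. On this rectangle, $u=e^{p(t)x+q(t)}$ with $p$ and $q$ smooth, and $z=p^2+f(u)/u$. Since $z_x\ne0$, we must have $p\ne0$ and $f\not\equiv0$. Dividing \eqref{eqn:gKdV} by $u$ gives
$$p'x+q'+p^3+pf'(u)=0.$$
At a fixed time, $x$ is an affine function of $\log u$. Hence $f'(u)=c_1\log u+c_2$ on an interval of values of $u$, and by analyticity on all of $(0,\infty)$. Since $f'(0)=0$, we get $c_1=c_2=0$. Then $f\equiv0$, a contradiction.

For each $t$, the set $\{u(t,\cdot)>0\}$ is an interval, and $g$ vanishes outside it by \eqref{eqn:pointwise}. Therefore $g=c(t)u$ on $\bbR$, where $c(t)=M(u)^{-1}\int gu\,dx$. The equation becomes $u_t=-c(t)u_x$, so $u(t)$ is a translate of $\phi=u(0)$. The formula for $c(t)$ is translation invariant, so $c$ is constant and $u=\phi(x-ct)$.

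By uniqueness for the equation $\phi''+f(\phi)=c\phi$, we have $\phi>0$. Its first integral gives $(\phi'/\phi)^2=c-2F(\phi)/\phi^2\to c$ as $x\to\infty$. Since $\phi'/\phi$ is nonincreasing and eventually negative, $c>0$. Finally, $\cJ=c^2\int\phi\phi'\,dx=0$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{The estimate \eqref{eqn:local}}
Since $M<\sqrt3\pi/2$, we can choose $\omega$ with $2/\sqrt3<\omega<\pi/M$. Then $\kappa>0$. Let $0\le\zeta\le1$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
\begin{equation}\label{eqn:chi}
\chi(x)=\zeta\bigl((x-x_0)/R\bigr)^4.
\end{equation}
For $m=1,2,3$, we have $|\chi^{(m)}|\lesssim R^{-m}\chi^{1-m/4}\le R^{-m}\chi^{(7-2m)/7}$. By Young's inequality, for any $\epsilon>0$,
$$|\chi^{(m)}|\,u^{7-2m}\le\epsilon\chi u^7+C_\epsilon R^{-7/2}\mathbf 1_{B(x_0,2R)}.$$
We insert this in \eqref{eqn:mass-mono} and discard the square. The integral of $\chi u^7$ is finite and $a\ge1$, so for small $\epsilon$ it can be absorbed on the left. This proves Theorem \ref{thm:local}.\qed

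\subsection{Solutions below the ground state mass}
We prove Theorem \ref{thm:crit}(a). Suppose for contradiction that $0<M=M(u)<M(Q)$.

\subsubsection{Integrable data}
Suppose that $I=\int u(0)\,dx<\infty$. As in the proof of Proposition \ref{prop:bounds}, we test the equation against a cutoff at scale $R\to\infty$, now using $u^5\in L^1_{t,x}$ on bounded time intervals. This shows that $\int u(t)\,dx=I$ for all $t$. By H\"older's inequality, $M^6\le I^5\int u(t)^7\,dx$. Letting $R\to\infty$ in \eqref{eqn:local}, we get
$$TM^6I^{-5}\le C_MI$$
for every $T$, which is absurd.

\subsubsection{Almost periodic solutions}
Let $\delta$ and $A$ be as in Lemma \ref{lem:tight}. Define
$$t_0=0,\qquad\lambda_k=\lambda(t_k),\qquad t_{k+1}=t_k+\delta\lambda_k^3,\qquad X_n=\sum_{k=0}^n\lambda_k.$$
We first note that $X_n\to\infty$. Otherwise $\lambda_k\to0$ and $t_k$ converges to a finite time $t_*$, so that $u(t_k)\to u(t_*)$ in $L^2$. This is incompatible with \eqref{eqn:tight}, which places half of the mass of $u(t_k)$ in an interval of length $2A\lambda_k$.

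Let $B_k=B(x(t_k),A\lambda_k)$. By \eqref{eqn:tight} and H\"older's inequality,
$$\int_{t_k}^{t_{k+1}}\!\!\int_{B_k}u^7\,dx\,dt\ge\delta\lambda_k^3\,(M/2)^{7/2}(2A\lambda_k)^{-5/2}=c_0\lambda_k^{1/2},$$
where $c_0>0$ is independent of $k$. By \eqref{eqn:step}, $B_k\subset B(x(0),3AX_n)$ for $k\le n$. Moreover,
$$t_{n+1}\le\delta X_n^3,\qquad\sum_{k=0}^n\lambda_k^{1/2}\ge X_n^{1/2}.$$
Applying \eqref{eqn:local} with $T=t_{n+1}$, $x_0=x(0)$ and $R=KX_n$, where $K\ge3A$, we find that
$$c_0X_n^{1/2}\le C_M\int_{B(x(0),2KX_n)}u(0)\,dx+C_M\delta K^{-5/2}X_n^{1/2}.$$
Fix $K$ so large that the last term is at most $\frac12c_0X_n^{1/2}$. Since $u(0)\in L^2$, its integral over $B(x(0),r)$ is $o(r^{1/2})$ as $r\to\infty$. Letting $n\to\infty$ gives a contradiction.\qed

\subsection{Solutions at the ground state mass}
We prove Theorem \ref{thm:crit}(b). Here $M=M(Q)=\pi/\omega_0$, where $\omega_0=2/\sqrt3$. For $0<\epsilon<1$, take $\omega=(1-\epsilon)\omega_0$ in \eqref{eqn:weights}, and write $\beta_\epsilon$ for the corresponding function $\beta$. Then $\sigma\ge\sin(\pi\epsilon/2)\ge\epsilon$ and $|\kappa|\lesssim\epsilon$, so that
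$$a\geq 1,\qquad|\kappa|a\lesssim\epsilon^{1/2}.$$

Lemma \ref{lem:tight}, with $\lambda\equiv1$, provides a constant $K$ such that $|x(t)-x(0)|\le KT$ whenever $0\le t\le T$ and $T\ge1$. We apply Proposition \ref{prop:mass} with the cutoff \eqref{eqn:chi}, where $x_0=x(0)$ and $R=2KT$. Since $u$ is bounded in $H^1$, the right side of \eqref{eqn:mass-mono} is at most $C_\epsilon T^{1/2}$. Thus
$$\frac1T\int_0^T\!\!\int_{B(x(t),KT)}u(u_x-\beta_\epsilon u^3)^2\,dx\,dt\le C\epsilon^{1/2}+C_\epsilon T^{-1/2}.$$
Choose $\epsilon_n\to0$, and then $T_n\to\infty$ fast enough that the right side tends to zero. There are times $t_n\in[0,T_n]$ at which the inner integral tends to zero. After passing to a subsequence, $u(t_n,x(t_n)+\cdot\,)\to\phi$ in $H^1$. The limit satisfies $\phi\ge0$, $M(\phi)=M(Q)$ and $E(\phi)=E(u)$.

Let $s(x)=\int_{-\infty}^x\phi^2$, and let $P$ be the open interval on which $0<s<M$. Put $\sigma_0(s)=\sin(\omega_0s)$ and $\beta_0=\sigma_0'/(2\sigma_0)$. The cumulative masses converge uniformly, and $\beta_{\epsilon_n}\to\beta_0$ locally uniformly on $(0,M)$. Hence $\phi(\phi'-\beta_0(s)\phi^3)^2=0$ almost everywhere on $P$. Since $\phi'=0$ almost everywhere on $\{\phi=0\}$, it follows that $\phi'=\beta_0(s)\phi^3$ on $P$. Equivalently, $\phi^2/\sigma_0(s)$ is constant on $P$. We conclude that
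$$s'=\phi^2=\mu\sin(\omega_0s)\quad\text{on }P$$
for some $\mu>0$.

Solutions of this equation do not reach $0$ or $M$ at any finite $x$. Therefore $P=\bbR$ and $\phi^2=\mu\sech(\omega_0\mu(x-x_1))$ for some $x_1$. That is, $\phi$ is a translate of $Q_{\mu^2/3}$, and so $E(u)=E(\phi)=0$. By Weinstein's characterization, $u(0)=Q_c(\cdot-x_0)$ for some $c$ and $x_0$. Uniqueness completes the proof.\qed

\subsection{Log-concave solutions}
We prove Theorem \ref{thm:logconcave}. By Proposition \ref{prop:quotient}, $\cJ$ is bounded and nondecreasing, and $\int_{J'}\cD\,dt<\infty$.

Let $t_n\to\infty$. When $J=\bbR$, we also allow $t_n\to-\infty$. Put
$$u_n(t,x)=u\bigl(t_n+t,x(t_n)+x\bigr).$$
By Proposition \ref{prop:bounds} and the equation, all derivatives of $u_n$ are bounded and decay exponentially in $x$, uniformly in $n$ and locally uniformly in $t$. A subsequence therefore converges to a solution $\tilde u$ on $\bbR\times\bbR$, both in $C^\infty_{\mathrm{loc}}$ and in $C_{\mathrm{loc}}(\bbR;H^1)$. The limit is log-concave in $x$, bounded in $H^1$, and has mass $M(u)>0$.

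On $\{\tilde u>0\}$, the integrand of $\cD$ for $u_n$ converges pointwise to the one for $\tilde u$. By Fatou's lemma, for every $L>0$,
$$\int_{-L}^L\cD[\tilde u]\,dt\le\liminf_{n\to\infty}\int_{t_n-L}^{t_n+L}\cD[u]\,dt=0.$$
By Lemma \ref{lem:equality}, $\tilde u$ is a solitary wave. Since $u_n(0)\to\tilde u(0)$ in $H^1$ and the sequence $t_n$ was arbitrary, this proves (a).

The integrand of $\cJ$ for $u_n(0)$ is $O(u_n(0)^{17/10})$ by \eqref{eqn:dominate}. It therefore converges pointwise to the one for $\tilde u(0)$, including at the points where $\tilde u(0)$ vanishes, and it has an exponentially decaying majorant. Hence, along the subsequence,
$$\cJ[u](t_n)\to\cJ[\tilde u](0)=0.$$
If $J=\bbR$, the nondecreasing function $\cJ[u]$ thus tends to $0$ at both ends of the line. By \eqref{eqn:quotient}, $\cD[u]=0$ almost everywhere. Lemma \ref{lem:equality} now shows that $u$ is a solitary wave with positive speed, which proves (b).\qed

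\begin{thebibliography}{99}

\bibitem{BSS} J.~L. Bona, P.~E. Souganidis and W.~A. Strauss, \emph{Stability and instability of solitary waves of Korteweg--de Vries type}, Proc. Roy. Soc. London Ser. A \textbf{411} (1987), 395--412.

\bibitem{Bony} J.-M. Bony, \emph{Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace}, Journ\'ees \'Equations aux d\'eriv\'ees partielles (Saint-Jean-de-Monts, 1987).

\bibitem{DodNLS} B.~Dodson, \emph{Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state}, Adv. Math. \textbf{285} (2015), 1589--1618.

\bibitem{Dod} B.~Dodson, \emph{Global well-posedness and scattering for the defocusing, mass-critical generalized KdV equation}, Ann. PDE \textbf{3} (2017).

\bibitem{DG} B.~Dodson and C.~Gavrus, \emph{Instability of the soliton for the focusing, mass-critical generalized KdV equation}, Discrete Contin. Dyn. Syst. \textbf{42} (2022).

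\bibitem{Fri} X.~Friederich, \emph{Non dispersive solutions of the generalized Korteweg--de Vries equations are typically multi-solitons}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{38} (2021).

\bibitem{Kato} T.~Kato, \emph{On the Cauchy problem for the (generalized) Korteweg--de Vries equation}, Studies in Applied Mathematics, Adv. Math. Suppl. Stud. \textbf{8}, Academic Press, 1983, 93--128.

\bibitem{KPV} C.~E. Kenig, G.~Ponce and L.~Vega, \emph{Well-posedness and scattering results for the generalized Korteweg--de Vries equation via the contraction principle}, Comm. Pure Appl. Math. \textbf{46} (1993), 527--620.

\bibitem{KKSV} R.~Killip, S.~Kwon, S.~Shao and M.~Visan, \emph{On the mass-critical generalized KdV equation}, Discrete Contin. Dyn. Syst. \textbf{32} (2012), 191--221.

\bibitem{LM} C.~Laurent and Y.~Martel, \emph{Smoothness and exponential decay of $L^2$-compact solutions of the generalized KdV equations}, Comm. Partial Differential Equations \textbf{28} (2003), 2093--2107.

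\bibitem{Mar} Y.~Martel, \emph{Linear problems related to asymptotic stability of solitons of the generalized KdV equations}, SIAM J. Math. Anal. \textbf{38} (2006), 759--781.

\bibitem{MM00} Y.~Martel and F.~Merle, \emph{A Liouville theorem for the critical generalized Korteweg--de Vries equation}, J. Math. Pures Appl. \textbf{79} (2000), 339--425.

\bibitem{MM01} Y.~Martel and F.~Merle, \emph{Asymptotic stability of solitons for subcritical generalized KdV equations}, Arch. Ration. Mech. Anal. \textbf{157} (2001), 219--254.

\bibitem{MM08} Y.~Martel and F.~Merle, \emph{Asymptotic stability of solitons of the gKdV equations with general nonlinearity}, Math. Ann. \textbf{341} (2008), 391--427.

\bibitem{MP} C.~Mu\~noz and G.~Ponce, \emph{Breathers and the dynamics of solutions in KdV type equations}, Comm. Math. Phys. \textbf{367} (2019), 581--598.

\bibitem{PW} R.~L. Pego and M.~I. Weinstein, \emph{Asymptotic stability of solitary waves}, Comm. Math. Phys. \textbf{164} (1994), 305--349.

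\bibitem{Tao} T.~Tao, \emph{Two remarks on the generalised Korteweg--de Vries equation}, Discrete Contin. Dyn. Syst. \textbf{18} (2007), 1--14.

\bibitem{Wei} M.~I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. \textbf{87} (1983), 567--576.

\end{thebibliography}
\end{document}
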